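\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }

\begin{document}
\title[Decomposing the cohomology of projection patterns]{Decomposing the integral cohomology of projection method patterns}
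\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the integral cohomology of cut and project patterns in every codimension, assuming neither rationality nor finite generation. For a class of windows which includes the canonical, quasicanonical and rational ones, the cohomology is, at each prime, a direct sum of copies of finitely many finitely generated blocks. The blocks depend only on the lattice and the directions of the faces of the window, and the positions of the faces affect only the multiplicities. In consequence the cohomology is the sum of a free group and a group of bounded exponent, and it can be computed from algebraic data even when it is infinitely generated. For completely arbitrary polyhedral windows we prove that the cohomology is still free plus bounded in codimension at most 4, and that this can fail in every codimension from 5 on.
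\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the aperiodic point sets obtained by slicing a periodic structure in $\R^N$ along an irrational subspace of dimension $d$. These {\em projection patterns\/} are the standard models of quasicrystals. Such a pattern is specified by a lattice $\Gamma$, seen as a dense subgroup of an internal space of dimension $n=N-d$, and by a window $K$ in that space, which for us is always polyhedral. The translates of the pattern have a compact closure, the {\em hull\/} $\Omega$, and our subject is its integral \v Cech cohomology $H^*(\Omega)$.

Forrest, Hunton and Kellendonk \cite{FHK1,FHK2} expressed $H^*(\Omega)$ as the homology of a $\Gamma$-module and gave formulae for its rank in small codimension. Kalugin \cite{Ka} related it to arrangements of tori. The integral theory is due to G\"ahler, Hunton and Kellendonk \cite{GHK}, who showed that, contrary to earlier claims, there can be torsion. For the patterns they call {\em rational}, they identified $H^*(\Omega)$ with the homology of a torus relative to a finite union of subtori. They determined the groups in codimensions 1 and 2, and up to extension problems in codimension 3. Recently Gorinov and Zakharov \cite{GZ} constructed, for any finite union of subtori and any prime $p$, a finite complex computing the relative groups at $p$.

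These results concern finitely generated cohomology, which is the exception: in codimension at least 2 almost every canonical pattern has cohomology of infinite rank \cite{FHK2}. For the remaining patterns we know of no general description of the integral groups. One may ask, for instance, whether they can contain $\Z[\frac12]$, as the cohomology of substitution tilings often does, or torsion of unbounded order.

Our main result, Theorem \ref{main}, applies in every codimension and makes no finiteness assumption. It requires only that the window have {\em complete cuts}, the property on which the calculations of \cite{FHK2,GHK} rest. Let $\LL$ be the finite set of intersections of the linear hyperplanes parallel to the faces of $K$. For $p$ a prime or zero we prove that
$$H^{d-k}(\Omega)\otimes\Z_{(p)}\;\cong\;\bigoplus_{U\in\LL}\big(\HH^U_k\big)^{(m_U)},\qquad m_U\in\{0,1,2,\ldots,\infty\}.$$
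Here $\HH^U_*$ is finitely generated and depends only on $p$ and the groups $\Gamma\cap T$ for $T\subset U$ in $\LL$. There are three consequences. First, for a rational pattern the whole of $H^*(\Omega)$, torsion included, is determined by $\Gamma$, $\LL$ and one count of orbits for each $U\in\LL$, and depends linearly on these counts (Corollary \ref{linear}). Second, $H^*(\Omega)$ is always {\em tame}, meaning that it is the direct sum of a free abelian group and a group of bounded exponent, and the exponent is bounded in terms of $\Gamma$ and $\LL$ alone (Theorem \ref{tame}). Third, there is an algorithm which computes $H^*(\Omega)$ from algebraic data, infinite multiplicities included (Theorem \ref{algo}).

It is then natural to ask whether tameness needs any hypothesis on the window. We determine exactly the codimensions in which it does not. Every polyhedral window of codimension $n\leqslant4$ gives tame cohomology and $K$-theory (Theorem \ref{four}). For every $n\geqslant5$ there is a polyhedral window whose cohomology is not even a direct sum of cyclic groups (Theorem \ref{five}).

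Section \ref{S2} fixes notation. Section \ref{S3} proves a decomposition theorem for complexes of $\Gamma$-modules indexed by $\LL$. The idea of decomposing into minimal objects, built by descending induction on a poset, is borrowed from combinatorial intersection cohomology \cite{BBFK,BM,BL}. The complex to which we apply it is the classical one of Orlik--Solomon theory \cite{OT}. Section \ref{S4} draws the conclusions for patterns, and Section \ref{S5} treats arbitrary windows.

Our results are about additive structure only. For $\dim U\geqslant3$ the groups $\HH^U_*$ are given by a finite construction rather than a closed formula. The windows of Theorem \ref{five} are not convex, and we do not know whether convex ones exist.

\section{Projection patterns and their cohomology}\label{S2}

We use the cut and project schemes of \cite[\S2]{GHK}. Thus $\Gamma$ is a lattice in $E^\|\oplus E^\perp$, the summands have dimensions $d$ and $n$, and both projections are injective on $\Gamma$ with dense image. We write $V=E^\perp$ and regard $\Gamma$ as a subgroup of $V$. The window $K\subset V$ is a finite union of compact convex polyhedra of dimension $n$, and $\Omega$ is the hull of a non-singular pattern. Functions on $V$ which agree almost everywhere are identified.

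Let $C$ be the ring, without unit, generated by the indicator functions of the sets $K+\gamma$, $\gamma\in\Gamma$. The hull is $(E^\|\times V_c)/\Gamma$, where $V_c$ is the Stone spectrum of $C$, and
\begin{equation}\label{basic}
H^{d-k}(\Omega)\cong H_k(\Gamma;C);
\end{equation}
see \cite{FHK2} or the Appendix of \cite{GHK}.

\begin{lemma}\label{local}
The ring $C$ contains the indicator functions of arbitrarily small neighbourhoods of any point. A compactly supported function which agrees near each point with an element of $C$ belongs to $C$.
\end{lemma}

\pf Let $y\neq x$. By density there is a $\gamma$ such that $x-\gamma$ is an interior point of $K$ which almost maximises the inner product with $y-x$. Then $y\notin K+\gamma$. So the translates of $K$ with $x$ in their interior meet only in $x$, and compactness gives the first claim. Boolean operations on small neighbourhoods give partitions of unity, and hence the second.\qed

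\smallskip
A {\em singular hyperplane\/} is a $\Gamma$-translate of the affine span of an $(n-1)$-dimensional face of $K$. A {\em singular space\/} is a non-empty intersection of singular hyperplanes, $V$ included. The directions of the singular spaces form a finite set $\LL$ of linear subspaces, which is closed under intersection and contains $0$ and $V$. For a linear subspace $U$ put $\Gamma^U=\Gamma\cap U$. This direct summand of $\Gamma$ is the stabiliser of every affine subspace $W$ of direction $U$, and we also denote it by $\Gamma^W$. Let $C_n\supset C$ be the group generated by the indicator functions of the bounded chambers of finite families of singular hyperplanes.

\begin{definition}
The pattern has {\em complete cuts\/} if $C=C_n$.
\end{definition}

By Lemma \ref{local}, this means that near every point of a singular hyperplane the half-spaces it bounds agree with elements of $C$. So quasicanonical patterns, and in particular canonical ones, have complete cuts \cite[\S3]{KW}. So does any pattern for which $\Gamma^H$ is dense in the direction of $H$ for each singular hyperplane $H$. This covers the rational patterns of \cite{GHK}: there the lines of $\LL$ have stabilisers of rank $N/n\geqslant2$, and the direction of $H$ is spanned by such lines. In \cite{GHK} the equality $C=C_n$ is used for all {\em almost canonical\/} patterns. Koivusalo and Walton \cite{KW} showed that this condition does not quite imply it, which is why we give the equality its own name.

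\begin{definition}
An abelian group is {\em tame\/} if it is the direct sum of a free abelian group and a group of bounded exponent. We write $A\approx B$ if $A$ and $B$ are linked by homomorphisms with finitely generated kernels and cokernels.
\end{definition}

Tame groups are direct sums of cyclic groups. Subgroups of direct sums of cyclic groups are again such sums, and countable subgroups of products of copies of $\Z$ are free \cite[\S\S17--19]{Fu}.

\begin{lemma}\label{closure}
Tameness is preserved by subgroups, by extensions, by quotients by finitely generated or bounded subgroups, by tensoring with finitely generated groups, and by $\approx$. A countable subgroup of a product of finitely generated groups, whose torsion is killed by a common integer, is tame.
\end{lemma}

\pf A group $A$ is tame if and only if its torsion subgroup $tA$ is bounded and $A/tA$ is free. Suppose $A$ and $B/A$ are tame, and let $B'\subset B$ be the preimage of $t(B/A)$. Then $tB$ is bounded, $B/B'$ is free, and multiplication by the exponent of $t(B/A)$ embeds $B'/tB$ in $A/tA$. So $B$ is tame. A finitely generated subgroup of a tame group lies in a finitely generated direct summand, so the quotient by it is tame. The other statements follow at once from these and the facts just quoted.\qed

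\section{Homological algebra for singular spaces}\label{S3}

\subsection{Pure complexes}
Let $p$ be a prime or $0$, and let $\kappa$ be $\mathbb F_p$ or $\Q$ accordingly. We put $\Z_{(0)}=\Q$. Let $\pp$ be the kernel of the augmentation $\Z\Gamma\to\kappa$. In this subsection $R$ is either $\Z\Gamma$ or the local ring $(\Z\Gamma)_\pp$, and for $U\in\LL$ we set
$$R_U=R/(\gamma-1:\gamma\in\Gamma^U).$$
These rings are Noetherian, and $R_T$ is a quotient of $R_U$ when $T\supset U$. A direct sum of $m$ copies of $M$ is written $M^{(m)}$.

\begin{definition}
An {\em $\LL$-complex\/} is an $R$-module $F=\bigoplus_{U\in\LL}F_U$, with each $F_U$ a free $R_U$-module of at most countable rank, together with an $R$-linear map $\partial$ such that $\partial^2=0$ and
$$\partial F_U\subset F_U^+:=\bigoplus_{T\supset U,\ \dim T=\dim U+1}F_T.$$
Morphisms preserve the components and commute with $\partial$. Put
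$$Z_U(F)=F_U\cap\ker\partial,\qquad Y_U(F)=F_U^+\cap\ker\partial,\qquad Z(F)=Z_0(F).$$
We call $F$ {\em pure\/} if $\partial F_U=Y_U(F)$ for every $U$.
\end{definition}

Note that $Y_U(F)$ is an $R_U$-module which depends only on the components indexed by subspaces strictly containing $U$.

\begin{definition}
A {\em block\/} for $U\in\LL$ is a pure complex $B^U$ with components of finite rank, such that $B^U_U=R_U$ and $B^U_T=0$ unless $T\subset U$. When $R$ is local, the block is {\em minimal\/} if $Z_T(B^U)\subset\pp B^U_T$ for all $T\neq U$.
\end{definition}

Blocks exist. We build $B^U_T$ for $T\subsetneq U$ by descending induction on $T$. The module $Y_T(B^U)$ is already defined, and is finitely generated because $R$ is Noetherian, and we take $B^U_T$ to be the free $R_T$-module on a finite set of generators for it. When $R$ is local, minimal generating sets give a minimal block.

\begin{prop}\label{summand}
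Choose a block $B^U$ for each $U\in\LL$. If $F$ is pure and $F_U$ has rank $f_U$, then $F$ is a direct summand of $G=\bigoplus_U(B^U)^{(f_U)}$.
\end{prop}

\pf We construct morphisms $\sigma\colon F\to G$ and $\pi\colon G\to F$ with $\pi\sigma=1$ by descending induction on $\LL$. Suppose this has been done on all components indexed by $T\supsetneq U$. Write $G_U=G'_U\oplus F_U$. Here $G'_U$ comes from the blocks $B^T$ with $T\supsetneq U$, while the second summand comes from the copies of $B^U$ and is killed by $\partial$.

As $F$ and $G$ are pure, $\partial F_U=Y_U(F)$ and $\partial G'_U=Y_U(G)$. As $F_U$ and $G'_U$ are free over $R_U$, there are maps $\sigma'\colon F_U\to G'_U$ and $\pi'\colon G'_U\to F_U$ with $\partial\sigma'=\sigma\partial$ and $\partial\pi'=\pi\partial$. Then $\partial(1-\pi'\sigma')=\partial-\pi\sigma\partial=0$. So the maps
$$\sigma(x)=(\sigma'x,\,x),\qquad \pi(y,x)=\pi'y+(1-\pi'\sigma')x$$
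commute with $\partial$, and their composite is the identity of $F_U$.\qed

\begin{theorem}\label{decomp}
Let $R$ be local and let the $B^U$ be minimal blocks. Every pure complex $F$ is isomorphic to $\bigoplus_U(B^U)^{(m_U)}$, where $m_U$ is the dimension of the subspace of $F_U\otimes_R\kappa$ spanned by the image of $Z_U(F)$.
\end{theorem}

\pf Let $\phi$ be an endomorphism of $B^U$ which acts on $B^U_U=R_U$ by a unit. We claim that $\phi$ is invertible. Suppose that $T\subsetneq U$ and that $\phi$ is invertible on the components above $T$. Then it is invertible on $Y_T(B^U)$. By minimality and Nakayama's lemma it is onto on $B^U_T$, and so it is invertible there. This proves the claim. Since $R_U$ is local, it follows that the endomorphism ring of $B^U$ is local.

Now regard $\LL$-complexes as modules over the algebra generated over $R$ by $\partial$ and the projections to the components. We use the theorems of Crawley--J\'onsson--Warfield and Azumaya (\cite{Wa}, \cite[26.5 and 12.6]{AF}). Together they say that if $M=\bigoplus M_i$, with each $M_i$ countably generated and having local endomorphism ring, then every direct summand of $M$ is a direct sum of copies of modules $M_i$. By Proposition \ref{summand}, $F$ is therefore a direct sum of minimal blocks.

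The dimension in the statement is additive in $F$. It equals $1$ for $F=B^U$, and by minimality it equals $0$ for $F=B^T$ with $T\neq U$. So it is the multiplicity of $B^U$.\qed

\smallskip
In particular, minimal blocks are unique up to isomorphism.

\subsection{The complex of a pattern}
Let $\mu$ be the M\"obius function of the singular spaces, so that $\mu(V)=1$ and $\sum_{W'\supset W}\mu(W')=0$ for $W\neq V$. The sums are finite, as only finitely many singular hyperplanes pass through a point. For $U\in\LL$ define
\begin{equation}\label{fU}
f_U=\sum_{[W]}|\mu(W)|\in\{1,2,\ldots,\infty\},
\end{equation}
summing over the $\Gamma$-orbits of singular spaces of direction $U$. Thus $f_V=1$, and if $U$ is a hyperplane then $f_U$ is just the number of orbits.

\begin{prop}\label{OS}
There is a pure $\LL$-complex $F$ over $\Z\Gamma$ with $\rk F_U=f_U$ and $Z(F)\cong C_n$. More generally, $Z_U(F)$ is the group generated by the bounded chambers cut out in $V/U$ by finite families of singular hyperplanes parallel to $U$.
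\end{prop}

\pf For a family $\mathcal A$ of singular hyperplanes, let $D(\mathcal A)$ be the chain complex generated in degree $k\geqslant0$ by the oriented $k$-element subsets of $\mathcal A$ with non-empty intersection, with the simplicial boundary. If $\mathcal A$ is finite, the Mayer--Vietoris double complex gives an isomorphism
$$H_*(D(\mathcal A))\cong H_*\big(V,\textstyle\bigcup\mathcal A\big),$$
natural under inclusions of families and under translations. Suppose the directions of the members of $\mathcal A$ intersect in $U$. Each closed unbounded chamber in $V/U$ deformation retracts onto its boundary. So the homology is concentrated in degree $\codim U$, where it is free on the bounded chambers. Passing to the limit describes $H_*(D(\mathcal A))$ for infinite $\mathcal A$.

Take the family of all singular hyperplanes, and filter its complex by the codimension of the intersection. The associated graded complex is $\bigoplus_WD_W$, where $D_W$ is spanned by the subsets whose intersection is exactly $W$. We claim that the homology $O_W$ of $D_W$ is concentrated in degree $c=\codim W$, and is free of rank $|\mu(W)|$.

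This is clear for $W=V$. Otherwise the complex of the hyperplanes containing $W$ is acyclic. It has $D_W$ as a quotient, with kernel filtered by the $D_{W'}$ for $W'\supsetneq W$. By induction the homology of this kernel is zero in degrees $\geqslant c$ and free in degree $c-1$. Since $D_W$ vanishes in degrees below $c$, the claim follows, the rank being given by Euler characteristics.

The first page of the spectral sequence of the filtration is thus a single complex $F=\bigoplus_WO_W$. Let $F_U$ be the sum of the $O_W$ with $W$ of direction $U$. The group $\Gamma^U$ fixes each hyperplane containing such a $W$, so it acts trivially on $O_W$, while $\Gamma/\Gamma^U$ permutes these $W$ freely. Hence $F_U$ is free over $R_U$ of rank $f_U$. Finally, $\bigoplus_{T\supset U}F_T$ is the same construction for the family of singular hyperplanes parallel to $U$. By the first paragraph it is exact except at $F_U$, where its homology is as stated.\qed

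\section{Patterns with complete cuts}\label{S4}

\subsection{The decomposition}
Fix $p$, put $R=(\Z\Gamma)_\pp$, and let $B^U$ be the minimal blocks. Define
$$\HH^U_k=\Tor_k^R\big(\Z_{(p)},Z(B^U)\big),\qquad b^U_T=\rk B^U_T.$$
Let $F$ be the complex of Proposition \ref{OS}, and let $m_U$ be the dimension of the subspace of $F_U\otimes_{\Z\Gamma}\kappa$ spanned by the image of $Z_U(F)$.

\begin{theorem}\label{main}
For a pattern with complete cuts, of any dimension and codimension,
$$H^{d-k}(\Omega)\otimes\Z_{(p)}\cong\bigoplus_{U\in\LL}\big(\HH_k^U\big)^{(m_U)}\qquad\text{for all }k.$$
The $\Z_{(p)}$-modules $\HH^U_k$ are finitely generated. They and the numbers $b_T^U$ depend only on $p$ and on the system of subgroups $\Gamma^T\subset\Gamma^U$ indexed by the poset $\{T\in\LL:T\subset U\}$. The multiplicities satisfy
\begin{equation}\label{rec}
f_T=m_T+\sum_{U\supsetneq T}b^U_T\,m_U.
\end{equation}
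\end{theorem}

\pf Localisation at $\pp$ is exact, so it preserves purity and commutes with each $Z_U$. Theorem \ref{decomp} gives $F_\pp\cong\bigoplus_U(B^U)^{(m_U)}$. Comparing ranks gives \eqref{rec}, and applying $Z$ gives
$$C_\pp\cong\bigoplus_UZ(B^U)^{(m_U)}.$$
For any $\Gamma$-module $M$ we have $H_k(\Gamma;M)\otimes\Z_{(p)}=\Tor_k^R(\Z_{(p)},M_\pp)$, so the formula follows from \eqref{basic}. The modules $\HH_k^U$ are finitely generated because $Z(B^U)$ is finitely generated over the Noetherian ring $R$.

The construction of $B^U$ can be carried out over the corresponding localisation $R'$ of $\Z\Gamma^U$, using only the stated data. The extension $R'\to R$ is flat and local. So extending scalars gives a minimal block over $R$, and leaves the ranks and the $\Tor$ groups unchanged.\qed

\smallskip
When all the $f_U$ are finite, as they are for rational patterns \cite{GHK}, the unitriangular system \eqref{rec} determines the $m_U$. This gives the following.

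\begin{cor}\label{linear}
Fix $\Gamma\subset V$ and $\LL$, and consider the patterns with complete cuts for which all $f_U$ are finite. The rank of $H^s(\Omega)$, and the number of its cyclic summands of each prime power order, are integral linear forms in the numbers $f_U$. In particular, two such patterns with the same numbers $f_U$ have isomorphic integral cohomology groups.\qed
\end{cor}

\begin{theorem}\label{tame}
For a pattern with complete cuts, $H^*(\Omega)$ is tame. Its torsion is killed by a positive integer depending only on $\Gamma\subset V$ and $\LL$.
\end{theorem}

\pf Choose blocks $B^U$ over $\Z\Gamma$. This uses only $\Gamma$ and $\LL$. By Propositions \ref{summand} and \ref{OS}, $H_k(\Gamma;C)$ is a direct summand of
$$\bigoplus_UH_k\big(\Gamma;Z(B^U)\big)^{(f_U)},$$
and each of the finitely many groups $H_k(\Gamma;Z(B^U))$ is finitely generated.\qed

\begin{cor}\label{K}
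Whenever $H^*(\Omega)$ is tame, so is $K^*(\Omega)$.
\end{cor}

\pf The hull is an inverse limit of finite complexes of dimension $d$. The differentials in its Atiyah--Hirzebruch spectral sequence are therefore killed by an integer depending only on $d$ \cite{Ar}. So each page arises from the one before by passing to subgroups and dividing by bounded subgroups, and Lemma \ref{closure} applies.\qed

\subsection{Blocks of small dimension}
We omit $\otimes\,\Z_{(p)}$ from the notation, and use $\Tor_k^R(\Z_{(p)},R_U)=\Lambda^k\Gamma^U$. The block for $U=0$ is $R$, and contributes one copy of $\Z$ to $H^d(\Omega)$. For a line $U$ the block is $R\to R_U$, and $\HH_k^U=\Lambda^{k+1}\Gamma^U$ for $k\geqslant0$.

For a plane $U$ the block has the form $R^b\to\bigoplus_\ell R_\ell\to R_U$, where $\ell$ runs over the $r$ lines of $\LL$ in $U$. Let $\beta_k\colon\bigoplus_\ell\Lambda^k\Gamma^\ell\to\Lambda^k\Gamma^U$ be induced by the inclusions. The long exact sequences give
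$$b=r-1+\dim_\kappa(\coker\beta_1\otimes\kappa),\qquad \HH^U_k=\coker\beta_{k+2}\oplus\ker\beta_{k+1}\quad(k>0).$$
For $k=0$ the second formula holds after adding a copy of $\Z$ for each cyclic summand of the $p$-torsion of $\coker\beta_1$. With $U=V$ this recovers the description of codimension 2 torsion in \cite[\S5.2]{GHK}, now without assuming finite generation.

As a check, take the Penrose lattice with its five directions. Here $b=4$, and $\HH^V_k$ is $\Z,\Z^5,\Z^8$ for $k=2,1,0$. The Penrose tiling has $f_\ell=1$ and $f_0=4$, so it consists of this single block. The generalised Penrose tilings have $f_\ell=2$ and $f_0=25$, so $m_\ell=1$ and $m_0=16$. This gives $H^1=\Z^{10}$ and $H^2=\Z^{34}$, in agreement with \cite[Table 1]{GHK}.

In any codimension $m_V=1$, and $m_H=f_H-1$ is finite for each hyperplane $H$. Since points and lines contribute no torsion, the torsion subgroup is finite when $n\leqslant3$. It can be infinite when $n=4$: apply the K\"unneth formula to the product of two codimension 2 patterns, one with torsion and the other with cohomology of infinite rank.

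\subsection{Computation}

\begin{theorem}\label{algo}
There is an algorithm which, given a pattern with complete cuts whose window and generators for $\Gamma\subset V$ have real algebraic coordinates, finds the multiplicity, finite or infinite, of every indecomposable cyclic summand of $H^s(\Omega)$.
\end{theorem}

\pf Linear algebra over a number field gives $\LL$ and the groups $\Gamma^U$. Kernels of maps between finitely presented $\Z\Gamma$-modules can be computed by Gr\"obner bases over $\Z$ \cite[Ch.~4]{AL}. So we can construct blocks over $\Z\Gamma$ and compute their homology. By the proof of Theorem \ref{tame}, this yields a finite set containing all the torsion primes. For each of these primes, and for $p=0$, we construct the minimal blocks, discarding a generator whenever it occurs in a relation with a coefficient outside $\pp$. This gives the $\HH^U_k$, and it remains to find the $m_U$.

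Let $q$ be the number of hyperplanes in $\LL$. By Proposition \ref{OS}, $Z_U(F)$ is generated by convex polytopes in $V/U$, each with at most $2q$ facets. So it is generated by the cycles in the complexes of families $\mathcal A$ of at most $2q$ singular hyperplanes parallel to $U$. The complex of $\mathcal A$ is determined by the directions of its members and by which subfamilies meet. There are finitely many such types, and we fix a finite generating set of cycles for each.

We have $F_U\otimes_{\Z\Gamma}\kappa=\bigoplus_{[W]}O_W\otimes\kappa$, and $O_W$ is determined by the directions of the singular hyperplanes containing $W$. The images of our cycles thus have boundedly many non-zero components, with values in a finite set. Name a singular hyperplane by a face of $K$ and an element of $\Z^N$, and a singular space by a tuple of hyperplanes. Incidence and $\Gamma$-equivalence are then expressed by linear Diophantine equations. Hence the component of a cycle at $[W]$, as a function of the names of $\mathcal A$ and $W$, is definable in Presburger arithmetic, which is decidable.

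We can therefore decide whether there is a bound such that every orbit carrying a non-zero component has a name below that bound. If there is none, then $m_U=\infty$, because each image has finite support. If there is one, we find it by search. Only finitely many vectors can then be images, we can decide which of them are, and $m_U$ is the dimension of their span.\qed

\section{Patterns with arbitrary polyhedral windows}\label{S5}

We now drop the assumption of complete cuts. The translates of a face may then cover only part of a singular hyperplane, and the topology of that part enters the cohomology. We keep track of it with sheaves.

\subsection{A filtration by directions of invariance}
Let $\CC$ be the sheaf on $V$ of functions which agree locally with elements of $C$. For a $\Gamma$-equivariant sheaf $\FF$, let $S_c(V;\FF)$ be the complex of compactly supported sections of an equivariant soft resolution. Regard it as a chain complex in non-positive degrees, and put
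$$h_k(\FF)=H_k\big(\Gamma;S_c(V;\FF)\big),\qquad k\in\Z.$$
These groups have long exact sequences and commute with direct sums. By Lemma \ref{local}, $\CC$ is soft and $h_k(\CC)=H^{d-k}(\Omega)$.

A germ of $\CC$ at $x$ is constant on the chambers of the hyperplanes of $\LL$, translated to $x$. We thus view each stalk $\CC_x$ as a subring of one fixed ring, that of the functions on these chambers. Only finitely many subrings occur, as they are generated by idempotents.

For $W\in\LL$ let $W^\circ$ be the identity component of the closure of $\Gamma^W$. This is the largest subspace of $W$ in which $\Gamma$ is dense, and $\Gamma^W$ has discrete image in $W/W^\circ$. Put $\DD=\{W^\circ:W\in\LL\}$. For $U\in\DD$ let $\bar U$ be the smallest member of $\LL$ containing $U$. Then $U=\bar U^\circ$, so $U\subsetneq U'$ in $\DD$ implies $\bar U\subsetneq\bar U'$.

Let $\CC^U\subset\CC$ be the subsheaf of germs invariant under translation by $U$. These are the germs which jump only across hyperplanes parallel to $U$, so they are also invariant under $\bar U$. With sums over $\DD$, set
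$$\CC^{>U}=\sum_{U'\supsetneq U}\CC^{U'},\qquad\QQ^U=\CC^U/\CC^{>U},\qquad\CC^{(j)}=\sum_{\dim U\geqslant j}\CC^U.$$

\begin{lemma}\label{filt}
\begin{enumerate}
\item The sheaf $\CC^U$ is pulled back from $V/U$. Its stalk at $x$ is generated, as a ring with unit, by the $U$-invariant germs at $x$ of translates of $K$.
\item $\CC^{(j)}/\CC^{(j+1)}=\bigoplus_{\dim U=j}\QQ^U$. Likewise $\CC^{>U}$ is filtered by dimension, with quotients the direct sums of the $\QQ^{U'}$ for $U'\supsetneq U$.
\end{enumerate}
\end{lemma}

\pf Let $g$ be a $U$-invariant function on the chambers. The set of $x$ with $g\in\CC_x$ is $\Gamma$-invariant, and meets each coset of $U$ in an open set. As $\Gamma^U$ is dense in $U$, this set is $U$-invariant. So $\CC^U$ is a pull-back. The same argument applies to the set of $x$ at which $g$ is the germ of a translate of $K$.

Choose $v\in U$ lying only in those hyperplanes of $\LL$ which contain $U$. Taking the germ at $x+\epsilon v$, for small $\epsilon>0$, defines a ring homomorphism
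$$s\colon\CC_x\to\CC^U_{x+\epsilon v}=\CC^U_x$$
which is the identity on $\CC_x^U$. Applying $s$ to the generators of $\CC_x$ completes the proof of (1).

Let $U'\in\DD$ with $U'\not\subset U$. Then $s$ takes $\CC^{U'}_x$ to germs invariant under $U+U'$, and hence under the smallest $W\in\LL$ containing $U+U'$. Since $W^\circ\supset U+U'$, these germs lie in $\CC_x^{>U}$. Now let $\dim U=j$, and suppose $\sum_{\dim U'=j}g_{U'}\in\CC_x^{(j+1)}$ with $g_{U'}\in\CC_x^{U'}$. Applying $s$ gives $g_U\in\CC_x^{>U}$, which proves (2).\qed

\smallskip
If $\FF$ is pulled back from a $\Gamma/\Gamma^U$-equivariant sheaf on $V/U$, we write $h^U_j(\FF)$ for the corresponding groups of that sheaf. Integration along the fibres and the K\"unneth formula for $\Gamma\cong\Gamma^U\times\Gamma/\Gamma^U$ give
\begin{equation}\label{kun}
h_k(\FF)\cong\bigoplus_j\Lambda^{k+\dim U-j}\,\Gamma^U\otimes h_j^U(\FF).
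\end{equation}
This is natural in $\FF$ once the splitting is chosen. The same relation holds between $h^U$ and $h^{U'}$ when $U\subset U'$.

\begin{lemma}\label{supp}
Let $\FF$ be an equivariant subquotient of $\CC$. Suppose each germ of $\FF$ is supported on a finite union of affine subspaces with directions among $W_1,\ldots,W_r$.
\begin{enumerate}
\item $h_k(\FF)=0$ for $k>\max_i\rk\Gamma^{W_i}$.
\item If all the $\Gamma^{W_i}$ are discrete, then $h_k(\FF)=0$ for $k>0$. If moreover one integer $e>0$ kills the torsion of all stalks, then $h_0(\FF)$ is tame.
\end{enumerate}
The same holds on $V/U$ for subquotients of $\CC^U$.
\end{lemma}

\pf Let $\FF_i$ be the subsheaf of germs supported on finite unions of subspaces with directions among $W_1,\ldots,W_i$. Parallel subspaces are disjoint, so $\FF_i/\FF_{i-1}=\bigoplus_W\FF_W$, where $W$ runs over the translates of $W_i$ and $\FF_W$ is supported on $W$. By Shapiro's lemma
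$$h_k(\FF_i/\FF_{i-1})=\bigoplus_{[W]}H_k\big(\Gamma^W;S_c(W;\FF_W)\big),$$
which proves (1). If $\Gamma^W$ is discrete it acts freely and properly, and the summand is $H_c^{-k}(W/\Gamma^W;\FF_W)$. This vanishes for $k>0$.

If a non-zero multiple $mg$ of a germ $g$ lies in $\FF_{i-1}$, then so does $eg$, since $eg$ vanishes wherever $mg$ does. So $e$ kills the torsion of the stalks of $\FF_W$. The group $H^0_c(W/\Gamma^W;\FF_W)$ embeds in a product of these stalks. It is countable, since $C$ is countable and a section is determined by finitely many local representatives over a countable base. So it is tame, with torsion killed by $e$, and the same is true of the sum over $[W]$. Finally, $h_0(\FF)$ is an iterated extension of subgroups of the $h_0(\FF_i/\FF_{i-1})$.\qed

\smallskip
For a singular hyperplane $H$, let $\Sigma_H\subset H$ be the set of points at which some translate of $K$ has the germ of a half-space bounded by $H$. It is open in $H$ and is the union of finitely many $\Gamma^H$-orbits of bounded polyhedral sets. For an open set $A$, the symbol $\Z_A$ denotes the constant sheaf on $A$ extended by zero.

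Suppose $\codim\bar U=2$, and let $W$ be a singular space of direction $\bar U$. Let $H_1,\ldots,H_r$ be the singular hyperplanes containing $W$. The sets $\Sigma_{H_i}\cap W$ descend to open subsets $A_i$ of $X_W=W/(U+\Gamma^W)$. Define a sheaf $\NN_W$ on $X_W$ by
\begin{equation}\label{NW}
0\to\NN_W\to\bigoplus_i\Z_{A_i}\xrightarrow{\ \rm sum\ }\Z_{\bigcup A_i}\to0.
\end{equation}

\begin{lemma}\label{pieces}
Let $U\in\DD$.
\begin{enumerate}
\item $h_j^U(\QQ^U)=0$ for $j>0$, and $h^U_0(\QQ^U)$ is tame.
\item If $\bar U=U$, then $h_j^U(\CC^U)=0$ for $j<0$.
\item If $\codim\bar U\leqslant1$, then $h_*^U(\QQ^U)$ is finitely generated. If $\codim\bar U\leqslant2$, then $h^U_*(\CC^{>U})$ is finitely generated.
\item If $\codim\bar U=2$, then
$$h_j^U(\QQ^U)\approx h^U_j(\CC^U)\approx\bigoplus_{[W]}H_c^{-j}(X_W;\NN_W),$$
summed over the orbits of singular spaces of direction $\bar U$. These groups are tame if $\dim\bar U=\dim U+1$.
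\end{enumerate}
\end{lemma}

\pf (1) A germ of $\CC^U$ jumps across finitely many singular hyperplanes, all parallel to $U$. At a nearby point $y$ it is invariant under the direction $W\in\LL$ of the intersection of those which contain $y$. So it vanishes in $\QQ^U_y$ unless $W^\circ=U$, in which case $\Gamma^W/\Gamma^U$ is discrete in $V/U$. The stalks of $\QQ^U$ are determined by the rings $\CC_x$, so they fall into finitely many isomorphism classes. Now apply Lemma \ref{supp} on $V/U$.

(2) Choose $\codim U$ singular hyperplanes whose directions intersect in $U$. Each $\Sigma_H$ has interior in $H$, and $\Gamma$ is dense. So every point of $V/U$ lies inside arbitrarily small parallelepipeds whose closed faces are contained in translates of the chosen sets $\Sigma_H$. Their indicator functions are sections of $\CC^U$. Hence $\CC^U$ is soft on $V/U$, and (2) follows.

(3) Let $\WW^U\subset\CC^U$ be generated additively by the constants and the half-space germs along the sets $\Sigma_H$, for $H$ parallel to $U$. Then $\WW^U/\Z=\bigoplus_H\Z_{\Sigma_H}$, and there are finitely many orbits of $H$. Each $\Sigma_H$ is invariant under $H^\circ$, and its image in $H/(H^\circ+\Gamma^H)$ is a relatively compact polyhedral set. By Shapiro's lemma and \eqref{kun}, $h^U_*(\WW^U)$ is finitely generated. If $\codim\bar U\leqslant1$, then $\CC^U=\WW^U$ by Lemma \ref{filt}(1). Both claims now follow by descending induction from Lemma \ref{filt}(2).

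(4) The first relation follows from (3). Let $\CC'\subset\CC^U$ be the sheaf of rings generated by $\WW^U$. A $\bar U$-invariant germ of $K+\gamma$ at $x$ is, away from $x+\bar U$, locally a constant or a half-space. So, by Lemma \ref{filt}(1), both $\CC^U/\CC'$ and $\CC'/\WW^U$ are direct sums of sheaves supported on singular spaces $W$ of direction $\bar U$.

The first quotient is supported on the translates of the codimension 2 faces of $K$ parallel to $\bar U$. It therefore involves finitely many orbits of $W$, and on each $X_W$ it is constructible with relatively compact support. So $h^U_*(\CC^U/\CC')$ is finitely generated.

For the second, let $x\in W$. The ring $\CC'_x$ consists of all functions on the sectors cut out in the plane $V/\bar U$ by those $H_i$ with $x\in\Sigma_{H_i}$. Going once around the origin, assign to such a function, for each $i$, the sum of its jumps across the two rays of $H_i$. This map has kernel $\WW^U_x$, and its image consists of the integer vectors with sum zero. So the summand of $\CC'/\WW^U$ on $W$ is the pull-back of $\NN_W$. Shapiro's lemma gives the second relation.

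If $\dim\bar U=\dim U+1$, then $X_W$ is a line or a circle. The groups $H_c^*(A_i)$ are free, and the cokernel of $\bigoplus H^0_c(A_i)\to H^0_c(\bigcup A_i)$ is $0$ or $\Z$. By \eqref{NW}, $H^*_c(X_W;\NN_W)$ is free.\qed

\subsection{Codimension at most four}

\begin{theorem}\label{four}
For every projection pattern of codimension $n\leqslant4$ with polyhedral window, $H^*(\Omega)$ and $K^*(\Omega)$ are tame.
\end{theorem}

\pf By Corollary \ref{K} it is enough to treat cohomology. The hull is a retract of the hull of the product with a codimension 1 pattern, so we may assume $n=4$.

Let $U\in\DD$. If $\dim U\geqslant3$, then $h_*^U(\QQ^U)$ is finitely generated. If $\dim U=2$, then either $\codim\bar U\leqslant1$, or $\bar U=U$ and each $X_W$ is a point. In both cases Lemma \ref{pieces} shows that $h^U_j(\QQ^U)$ is finitely generated for $j\neq0$, and that $M_U=h_0^U(\QQ^U)$ is tame. Lemma \ref{filt} and \eqref{kun} give, for each line $u\in\DD$,
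\begin{align}
h_k(\CC^{(2)})&\approx\bigoplus_{\dim U=2}\Lambda^{k+2}\Gamma^U\otimes M_U,\label{a}\\
h^u_j(\CC^{>u})&\approx\bigoplus_{\dim U=2,\ U\supset u}\Lambda^{j+1}(\Gamma^U/\Gamma^u)\otimes M_U.\label{b}
\end{align}
Modulo finitely generated groups these identifications do not depend on the splittings, since only the term $j=0$ of \eqref{kun} survives for $\QQ^U$. Choosing the splittings compatibly, we see that the summand $\Lambda^{k+2}\Gamma^u\otimes h^u_{-1}(\CC^{>u})$ of $h_k(\CC^{>u})$ maps onto the subgroup $\bigoplus_{U\supset u}\Lambda^{k+2}\Gamma^u\otimes M_U$ of \eqref{a}, again modulo finitely generated groups.

Consider the exact sequence
\begin{equation}\label{c}
\bigoplus_uh_{k+1}(\QQ^u)\xrightarrow{\ \delta\ }h_k(\CC^{(2)})\to h_k(\CC^{(1)})\to\bigoplus_uh_k(\QQ^u),
\end{equation}
where $u$ runs over the lines of $\DD$. The groups $h^u_j(\QQ^u)$ are all tame. For $\bar u\neq u$ this follows from parts (3) and (4) of Lemma \ref{pieces}, and for $j\geqslant0$ from part (1). For $\bar u=u$ and $j<0$, part (2) embeds the group in $h^u_{j-1}(\CC^{>u})$, which is finitely generated by \eqref{b}. So the last term of \eqref{c} is tame.

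The restriction of $\delta$ to $h_{k+1}(\QQ^u)$ factors through $h_k(\CC^{>u})$. If $\bar u\neq u$, that group is finitely generated. If $\bar u=u$, the connecting map
$$h^u_{j+1}(\QQ^u)\to h^u_j(\CC^{>u})$$
is zero for $j\geqslant0$ by Lemma \ref{pieces}(1), and onto for $j<0$ by Lemma \ref{pieces}(2). By \eqref{b} its target is finitely generated for $j<-1$. Only $j=-1$ remains, and we conclude that
$$\coker\delta\approx\bigoplus_{\dim U=2}\Big(\Lambda^{k+2}\Gamma^U\Big/\sum_{u=\bar u\subset U}\Lambda^{k+2}\Gamma^u\Big)\otimes M_U.$$
This group is tame, and hence so is $h_k(\CC^{(1)})$.

Finally, $\CC/\CC^{(1)}=\QQ^0$. For $k\geqslant0$, Lemma \ref{pieces}(1) shows that $h_k(\CC)$ is an extension of a subgroup of the tame group $h_k(\QQ^0)$ by $h_k(\CC^{(1)})$.\qed

\subsection{Codimension five and more}
In codimension 5 the spaces $X_W$ can be planes, and this is enough to destroy tameness.

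\begin{theorem}\label{five}
For every $n\geqslant5$ there is a projection pattern of codimension $n$, with polyhedral window, whose cohomology is not a direct sum of cyclic groups.
\end{theorem}

\pf Taking products with codimension 1 patterns, we may assume $n=5$.

\smallskip\noindent{\em Five planar sets.} In the plane $\Pi=\R^2$ let
$$A=\big(\R\times(-1,1)\big)\setminus\big(\Z\times\{0\}\big),\qquad t=(3,0).$$
The group $H_1(A)$ is free on the loops $x_k$ around the punctures $(k,0)$. Each of the classes
$$x_0+x_1,\qquad x_0+x_2,\qquad x_1+x_2+x_3$$
is represented by a simple closed polygon in $A$ of width less than $3$. Let $A_1,A_2,A_3$ be the unions of the $\Z t$-translates of thin open polygonal annuli around these three curves. Put $A_4=A\setminus(\Z\times(0,1))$ and $A_5=A\setminus(\Z\times(-1,0))$. These last two sets are contractible and cover $A$.

In the cokernel of $\bigoplus_iH_1(A_i)\to H_1(A)$ the relations read $x_{3k+1}=x_{3k+2}=-x_{3k}$ and $x_{3k+3}=2x_{3k}$. By Poincar\'e duality,
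\begin{equation}\label{half}
\coker\Big(\bigoplus_iH^1_c(A_i)\to H_c^1(A)\Big)\cong\Z[\tfrac12].
\end{equation}
Each $A_i$ is the union of the $\Z t$-translates of finitely many bounded open convex polygons.

\smallskip\noindent{\em The lattice.} Let $V=u\oplus\Pi\oplus\Pi'$, with $u$ a line and $\Pi'$ a second plane. Choose distinct lines $L_1,\ldots,L_5$ through the origin of $\Pi'$, and put $H_i=u\oplus\Pi\oplus L_i$. Choose a subgroup $\Gamma^u\subset u$ of rank 18. Choose generic vectors $a_i,b_i\in L_i$, and let $\Gamma'\subset\Pi\oplus\Pi'$ be generated by the ten vectors $t+a_i$, $b_i$ and five further generic vectors. By genericity, $\Gamma'$ is dense of rank 15, it meets $\Pi\oplus L_i$ in $\langle t+a_i,b_i\rangle$, and it meets $\Pi$ trivially.

Put $\Gamma=\Gamma^u\oplus\Gamma'$. To obtain a scheme, let $E^\|$ be the kernel of $\Gamma\otimes\R\to V$ and identify $V$ with a generic complement. Then $N=33$ and $d=28$.

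\smallskip\noindent{\em The window.} Let $J_i\subset L_i$ be a closed segment longer than $b_i$. For each of the polygons $B$ used for $A_i$, form the convex hull of $\overline B\times J_i$ and two points $c\pm w$, where $c$ is a relative interior point of $\overline B\times J_i$ and $0\neq w\in u$. This is a 4-dimensional polytope in $H_i$ with no facet parallel to $u$. Take a pyramid over it with apex outside $H_i$. The base is the only facet of this pyramid parallel to $u$. Translate the finitely many pyramids by elements of $\Gamma^u$ so that they are disjoint, and let $K$ be their union.

\smallskip\noindent{\em The cohomology.} We have $u\in\DD$, $\bar u=u\oplus\Pi$ and $\Gamma^{\bar u}=\Gamma^u$, and by construction $\Sigma_{H_i}=u\times A_i\times L_i$. For $W=\bar u$ we thus have $X_W=\Pi$, and the sets in \eqref{NW} are $A_1,\ldots,A_5$. By \eqref{half}, $H_c^2(X_W;\NN_W)$ contains $\Z[\frac12]$.

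No codimension 2 face of $K$ is parallel to $u$, so $\CC'=\CC^u$ in the proof of Lemma \ref{pieces}(4). That proof therefore gives a homomorphism
$$\phi\colon h^u_{-2}(\CC^u)\to\bigoplus_{[W]}H^2_c(X_W;\NN_W)$$
with finitely generated kernel and cokernel. Suppose $h^u_{-2}(\CC^u)$ were a direct sum of cyclic groups. Then so would be the image of $\phi$, since the kernel lies in a finite partial sum, and so would be every subgroup of the image. But the image meets $\Z[\frac12]$ in a torsion-free group of rank one which is not finitely generated. This is a contradiction.

By \eqref{kun}, $h^u_{-2}(\CC^u)=\Lambda^{18}\Gamma^u\otimes h^u_{-2}(\CC^u)$ is a summand of $h_{15}(\CC^u)$. The germs of $\CC/\CC^u$ are supported on singular hyperplanes not parallel to $u$. Their stabilisers meet $\Gamma^u$ trivially, so have rank at most 15, and Lemma \ref{supp}(1) gives $h_{16}(\CC/\CC^u)=0$. Hence $h_{15}(\CC^u)$ embeds in $h_{15}(\CC)=H^{13}(\Omega)$, which is therefore not a direct sum of cyclic groups.\qed

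\smallskip
Thus the bound in Theorem \ref{four} is sharp, and the hypothesis of complete cuts cannot be removed from Theorem \ref{tame}.

\end{document}
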